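\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Chern-Simons Type Characteristic Classes of Non-Abelian\\
Lattice Gauge Theory and Their Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Yang proved descent equations for Chern-Simons type characteristic classes in Abelian lattice gauge theory. We construct such classes for every compact gauge group, in every dimension, on gauge fields with small plaquettes, and show that the descent equations hold exactly. We then prove the converse: in degrees up to the dimension of the lattice, every local gauge-invariant solution is one of these classes up to trivial terms. In particular, every local topological density is a combination of Chern forms plus the divergence of a gauge-invariant local current. This extends L\"uscher's Abelian classification theorem to non-Abelian groups, without perturbation theory.
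\end{abstract}

\section{Introduction}

The secondary classes of Chern and Simons \cite{CS} compare two connections. Guo, Wu and Wang \cite{GWW} extended them to any number of connections, and the resulting classes have been applied to anomalies \cite{GHWW} and generalized to higher gauge theory \cite{WSY}. Let $P$ be an invariant polynomial of degree $r$, let $\eta^{i,j}=A_i-A_j$, and let $F_t$ be the curvature of $A_t=A_0+\sum_i t_i\eta^{i,0}$. The forms
\begin{equation}\label{cont}
Q_r^{(k)}(A_0,\dots,A_k)=\frac{r!}{(r-k)!}\int_{\Delta_k}dt_1\cdots dt_k\,
P(\eta^{1,0},\dots,\eta^{k,0},F_t^{r-k}),\qquad 0\le k\le r,
\end{equation}
satisfy the descent equations $dQ_r^{(k)}=\Delta Q_r^{(k-1)}$. Here $\Delta_k$ is the standard simplex and
\[
(\Delta Z)(A_0,\dots,A_k)=\sum_{i=0}^k(-1)^iZ(A_0,\dots,\widehat{A_i},\dots,A_k).
\]
In the continuum the Chern forms $Q_r^{(0)}$ are also complete: modulo invariant divergences, they account for all gauge-invariant polynomial densities whose integral has zero variation \cite{BDK,DHTV}.

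For Abelian groups both facts are known on the lattice. Wu and Yang \cite{WY} proved the descent equations for
\begin{equation}\label{WY}
\sum_{m_0+\dots+m_k=r-k}P(F_0^{m_0},\eta^{1,0},F_1^{m_1},\dots,\eta^{k,k-1},F_k^{m_k}),
\end{equation}
where the products are those of the noncommutative differential calculus. They observed that $P(F,F)$ is no longer closed for a non-Abelian group, and left that case open. Completeness was proved for $U(1)$ by L\"uscher \cite{L99} in four dimensions and by Fujiwara, Suzuki and Wu \cite{FSW} in all dimensions. L\"uscher raised the non-Abelian question in \cite[Section 7]{L99}.

For non-Abelian groups, lattice Chern forms can be obtained by interpolating the field to the continuum \cite{L82,PS,GKSW}; see also \cite{Witten}. Completeness, and the related cancellation of gauge anomalies, were established to all orders of perturbation theory \cite{Suzuki,L00b,IOS}. Recently Craig \cite{Craig} and Yuan \cite{Yuan} constructed gauge-invariant measures for four-dimensional overlap Weyl fermions nonperturbatively. They cancel the anomaly of that particular operator by comparing chiral projectors on successively finer lattices. This bypasses the classification problem, and we know of no earlier nonperturbative solution of it. The obstacle, recalled in \cite[Section 1.3]{Craig}, is that the contraction $A\mapsto tA$ used in the Abelian proofs does not keep a non-Abelian curvature small.

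We replace this contraction by one that collapses the lattice layer by layer. It raises the plaquette bound only from $\eps$ to $\eps+3\eps^2$, however large the region is. For every compact $G$ and every dimension $D$ we obtain the following results.
\begin{enumerate}
\item There are gauge-invariant classes $Q^{(k)}_P(U_0,\dots,U_k)$, each component depending on a single cell, that satisfy the descent equations exactly and tend to \eqref{cont} in the continuum limit (Theorem \ref{descent}, Proposition \ref{limit}).
\item Closed invariant local forms, topological densities and local anomalies are classified by invariant polynomials, both for finite range and for exponentially decaying tails (Theorem \ref{class}).
\item Every local gauge-invariant solution of the descent equations of degree at most $D$ is a combination of the $Q_P^{(k)}$ and a trivial solution (Theorem \ref{towers}).
\item For $G=SU(N)$, $N\ge2$, $D\ge4$ and $P(X)=\tr X^2$, no solution can stop at $k=r$ as \eqref{cont} and \eqref{WY} do (Proposition \ref{long}).
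\end{enumerate}
The first item is close in spirit to the interpolation constructions just cited. The second and third are the main results. The homological framework is a lattice version of the variational bicomplex \cite{Anderson}, whose relation to local equivariant cohomology and continuum anomalies was studied by Ferreiro P\'erez \cite{FP}.

Section \ref{s2} sets up the differential calculus. Section \ref{s3} relates $G$-invariant polynomials to lattice forms and constructs two homotopy operators. Section \ref{s4} defines the characteristic classes, proves the main theorems and takes the continuum limit.

\section{Differential calculus in non-Abelian lattice gauge theory}\label{s2}

Let $G\subset U(N)$ be a closed subgroup with Lie algebra $\g$, and let $\|\cdot\|$ be the operator norm. A gauge field on $\mathbb Z^D$, $D\ge1$, consists of link variables $U(x,\mu)\in G$. It is \emph{$\eps$-admissible} if every plaquette satisfies
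\[
\|1-U(x,\mu)U(x+\hat\mu,\nu)U(x+\hat\nu,\mu)^{-1}U(x,\nu)^{-1}\|<\eps .
\]
A \emph{box} is a product of finite integer intervals, and $B_R=\{-R,\dots,R\}^D$. We write $\cU_\eps(B)$ for the $\eps$-admissible fields on a box $B$, and $\cU_\eps$ for those on $\mathbb Z^D$.

Fix $\eps_G\in(0,1]$ such that the principal logarithm of every $g\in G$ with $\|1-g\|<\eps_G$ lies in $\g$. Put
\begin{equation}\label{eps}
\eps_*=\min\Big\{\frac{\eps_G}{2},\frac1{12(D+1)}\Big\},\qquad
\eps^\flat=\eps-3(D+1)\eps^2 .
\end{equation}
Then $(2\eps_*)^\flat\ge\eps_*$, and $\eps^\flat\ge\frac34\eps$ for $\eps\le\eps_*$. For $G=U(N)$ and $D=4$ one may take $\eps_*=1/60$.

To describe variations of the field we use the Cartan model of equivariant forms \cite{GS}. Introduce a $\g$-valued anticommuting variable $\psi(x,\mu)$ of \emph{weight} $1$ on each link, and a $\g$-valued commuting variable $\phi(x)$ of weight $2$ at each site. A gauge transformation sends $U(x,\mu)$ to $g(x)U(x,\mu)g(x+\hat\mu)^{-1}$, and conjugates $\psi(x,\mu)$ and $\phi(x)$ by $g(x)$. Define an odd derivation $\delta$, on the link $(x,\mu)$, by
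\begin{equation}\label{delta}
\delta U=\psi U,\qquad
\delta\psi=\psi^2+\phi(x)-U\phi(x+\hat\mu)U^{-1},\qquad \delta\phi=0 .
\end{equation}
Thus $\psi$ is the Maurer-Cartan form, and $\delta$ is the exterior derivative on field space plus contraction with the gauge variation generated by $\phi$. Its square is that gauge variation, so $\delta^2=0$ on invariant expressions. Pull-back by a smooth gauge-equivariant map commutes with $\delta$.

Let $C^q_\eps(B)$ be the space of gauge-invariant expressions $f=\sum_Mf_M(U)M$. Here $M$ runs over the monomials of weight $q$ in the components of $\psi$ and $\phi$ on $B$, and the $f_M$ are smooth real functions on $\cU_\eps(B)$. Let $\|f\|_n$ be the supremum of the absolute values of all $f_M$ and of their derivatives of order at most $n$ along the right-invariant basis vector fields of the links. We require all these norms to be finite. Such an $f$ is \emph{strictly local}. A \emph{local} expression is a sum
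\begin{equation}\label{local}
f=\sum_{R\ge1}f_R,\qquad f_R\in C^q_\eps(B_R),\qquad \|f_R\|_n\le C_ne^{-\theta R},
\end{equation}
for some $\theta>0$ independent of $n$. Two sums are identified if their coefficients agree on $\cU_\eps$. The resulting space is $C^q_\eps$. For $q=0$ this is the class of gauge-invariant local fields of \cite[Section 4]{L99}, since the terms of the series used there can be averaged over gauge transformations. Every statement below also holds with ``local'' replaced by ``strictly local'' in hypothesis and conclusion.

Call a linear map $L$ on strictly local expressions \emph{tame} if it sends expressions on $B_R$ to expressions on $B_{cR}$ and
\[
\|Lf\|_n\le C_nR^{c_n}\|f\|_{n+1},
\]
with constants independent of $R$. The plaquette bounds of source and target may differ. A tame map acts on \eqref{local} term by term and gives a local expression.

The result does not depend on the chosen series. Indeed, an admissible field on a box extends to $\mathbb Z^D$: in each direction in turn, repeat the boundary layers and put $1$ on the links between the copies. So if $\sum f_R=0$, the norms of the $R$-th partial sum are bounded by those of the tail. They are exponentially small, and the images of the partial sums tend to zero. It therefore suffices to check identities between tame maps on strictly local expressions.

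Let $S^y$ translate all variables by $y$, and put $S_\mu=S^{\hat\mu}$. Let $\Lambda^p$ be the space of constant $p$-forms in $dx_1,\dots,dx_D$. A local $p$-form of weight $q$ is an element
\[
\omega=\sum_{|I|=p}dx_I\otimes\omega_I\in E^{p,q}_\eps=\Lambda^p\otimes C^q_\eps .
\]
Its value at the site $x$ is $\omega(x)=S^x\omega$, and its \emph{total degree} is $p+q$. We set
\[
d\omega=\sum_{\mu,I}dx_\mu\wedge dx_I\otimes(S_\mu-1)\omega_I,\qquad
\delta\omega=(-1)^p\sum_I dx_I\otimes\delta\omega_I,\qquad \bd=d+\delta .
\]
These maps are tame, and $d^2=\delta^2=d\delta+\delta d=0$. On components, $d$ is the exterior derivative of the noncommutative calculus \cite{DMS,FSW,WY}. The product of that calculus is not graded commutative, which is why $P(F,F)$ fails to be closed. Our construction does not use the product.

If $q\ge1$, the sum $\sum_x\omega(x)$ converges coefficient by coefficient, because a given monomial occurs in $S^xf_R$ for at most $(2R+1)^D$ sites $x$. A \emph{topological density} is a form $\omega\in E_\eps^{D,0}$ with $\sum_x\delta\omega(x)=0$.

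\section{\texorpdfstring{$G$}{G}-invariant forms on the lattice}\label{s3}

Let $I^r(G)$ be the space of symmetric $G$-invariant $r$-linear forms on $\g$, with $I^0(G)=\mathbb R$. We write $P(X)=P(X,\dots,X)$ and put
\[
\cI^n=\bigoplus_{p+2r=n}\Lambda^p\otimes I^r(G).
\]
Two maps connect these spaces with lattice forms of total degree $n$:
\[
\iota(c\otimes P)=c\otimes P(\phi(0)),\qquad
(\ev\omega)(X)=\omega\big|_{U\equiv1,\ \psi=0,\ \phi\equiv X}.
\]
The configuration defining $\ev$ is translation invariant, and the right-hand sides of \eqref{delta} vanish on it. Hence
\begin{equation}\label{ev}
\ev\circ\, d=0,\qquad \ev\circ\,\delta=0,\qquad \delta\circ\iota=0,\qquad \ev\circ\,\iota=\mathrm{id}.
\end{equation}

We first invert $d$ in positive weight. This is a form of the lattice Poincar\'e lemma of \cite{L99}.

\begin{proposition}\label{hor}
For $q\ge1$ there is a tame map $h:E_\eps^{p,q}\to E_\eps^{p-1,q}$ with the following property. If $p<D$ and $d\omega=0$, or if $p=D$ and $\sum_x\omega(x)=0$, then $\omega=dh\omega$. In particular, a $d$-closed $0$-form of positive weight vanishes.
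\end{proposition}

\begin{proof}
Consider $d$ on $\Lambda\otimes\mathbb R[S_1^{\pm1},\dots,S_D^{\pm1}]$. For $D=1$ put
\[
h_0(dx\,S^m)=\frac{S^m-1}{S-1},\qquad e(dx\,S^m)=dx,
\]
and let both maps vanish on $0$-forms. Then $dh_0+h_0d=1-e$ and $de=ed=0$. For general $D$ the complex is a graded tensor product of $D$ such complexes. We take $h_0$ to be $\sum_\mu e^{\otimes(\mu-1)}\otimes h_0\otimes1^{\otimes(D-\mu)}$, so that $dh_0+h_0d=1-e^{\otimes D}$. For $y\in B_R$, the element $h_0(dx_IS^y)$ is a sum of at most $DR$ terms $\pm dx_JS^z$ with $z\in B_R$.

Let $w_y$ multiply each monomial by the fraction of its weight carried by $\phi(y)$ and $\psi(y,1),\dots,\psi(y,D)$. This operator commutes with gauge transformations, and
\begin{equation}\label{w}
w_y=S^yw_0S^{-y},\qquad \sum_yw_y=1 .
\end{equation}
Letting Laurent polynomials act by translations, define
\[
h(dx_I\otimes f)=\sum_yh_0(dx_IS^y)\,\big(w_0S^{-y}f\big).
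\]
If $f$ lives on $B_R$, only $y\in B_R$ contribute and the result lives on $B_{3R}$. So $h$ is tame. Shifting the summation variable gives $hd(dx_I\otimes f)=\sum_y(h_0d)(dx_IS^y)(w_0S^{-y}f)$. Therefore
\[
(dh+hd)\omega=
\begin{cases}\sum_yw_y\omega,&p<D,\\[2pt]
\sum_yw_y\omega-w_0\sum_x\omega(x),&p=D,\end{cases}
\]
and \eqref{w} finishes the proof.
\end{proof}

To invert $\delta$ we must deform admissible fields into flat ones. The next lemma is the step that replaces $A\mapsto tA$. It uses geodesic interpolation in an axial gauge, a device familiar from \cite{L82}.

\begin{lemma}\label{contract}
Let $\eps\le\eps_G$, let $B$ be a box containing $0$, and fix a direction $\mu$. There is a continuous family of gauge-equivariant maps
\[
H^\mu_s:\cU_\eps(B)\to\cU_{\eps+3\eps^2}(B),\qquad s\ge0,
\]
smooth in $(s,U)$ for $s$ in each interval $[m,m+1]$, $m\in\mathbb N$, with these properties.
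\begin{enumerate}
\item[(a)] The maps fix $U\equiv1$ and commute with restriction to smaller boxes containing $0$.
\item[(b)] If $B\subset B_R$ and $s\ge R$, then $H^\mu_s$ is the identity.
\item[(c)] The plaquettes of $H_0^\mu U$ that contain the direction $\mu$ equal $1$. Every other plaquette of $H_0^\mu U$ is conjugate to a parallel plaquette of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=(x',m)$ with $m=x_\mu$. Let $\Gamma(x)$ be the ordered product of link variables along the straight path from $(x',0)$ to $x$. The gauge transformation $\Gamma$ sets all $\mu$-links to $1$. It turns the other links into
\[
V_m(x',\nu)=\Gamma(x)U(x,\nu)\Gamma(x+\hat\nu)^{-1},\qquad\nu\ne\mu .
\]
On each such link $V_{m+1}V_m^{-1}$ is conjugate to a plaquette. Hence $X_m=\log(V_{m+1}V_m^{-1})$ lies in $\g$, and $\|X_m\|\le2\arcsin(\eps/2)\le\ell$, where $\ell=\pi\eps/3$. Put
\[
V_{m+u}=e^{uX_m}V_m\quad(0\le u\le1),\qquad c_s(m)=\max\{-s,\min\{m,s\}\},
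\]
and define
\begin{equation}\label{H}
(H_s^\mu U)(x,\mu)=U(x,\mu),\qquad
(H_s^\mu U)(x,\nu)=\Gamma(x)^{-1}V_{c_s(m)}(x',\nu)\Gamma(x+\hat\nu).
\end{equation}
Under a gauge transformation $\Gamma(x)$ becomes $g(x',0)\Gamma(x)g(x)^{-1}$, and $V_v(x',\nu)$ becomes $g(x',0)V_v(x',\nu)g(x'+\hat\nu,0)^{-1}$ for every real $v$. So \eqref{H} is equivariant. It involves only the layers between $0$ and $m$. Smoothness and (a)--(c) can be read off from the formula.

It remains to bound the plaquettes. A $(\mu,\nu)$-plaquette of $H_s^\mu U$ is conjugate to $V_{c_s(m+1)}V_{c_s(m)}^{-1}$. The two indices either coincide or both lie in $[m,m+1]$. So this element is $e^{uX_m}$ with $0\le u\le1$, and its distance from $1$ is less than $\eps$.

Any other plaquette is conjugate to a plaquette $\Theta(u)$ of a layer $V_{m+u}$. This is a product of four unitary factors $(e^{uX}V)^{\pm1}$. The first and second derivatives of each factor have norms at most $\ell$ and $\ell^2$, so $\|\Theta''\|\le16\ell^2$. The error bound for linear interpolation gives
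\[
\|\Theta(u)-(1-u)\Theta(0)-u\Theta(1)\|\le\tfrac18\cdot16\ell^2<3\eps^2 .
\]
Since $\Theta(0)$ and $\Theta(1)$ are conjugate to plaquettes of $U$, we get $\|1-\Theta(u)\|<\eps+3\eps^2$.
\end{proof}

The \emph{order} of a strictly local expression is the lowest degree in its Taylor expansion at $U\equiv1$ in the variables $\log U$, $\psi$ and $\phi$, each counted with degree one.

\begin{proposition}\label{ver}
Let $\eps\le\eps_G$ and $0<\eps'\le\eps-3\eps^2$. There is a tame map $K:C^q_\eps\to C^{q-1}_{\eps'}$, given by a formula independent of $\eps$ and $\eps'$, such that
\begin{equation}\label{K}
\delta Kf+K\delta f=f-\iota\ev f\qquad\text{on }\cU_{\eps'} .
\end{equation}
If $f$ lives on a box containing $0$, then $Kf$ lives on the same box, and its order is at least that of $f$.
\end{proposition}

\begin{proof}
Work on a box $B\subset B_R$ containing $0$.

\emph{Step 1: reduction to flat fields.}
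Put $\rho_0=\mathrm{id}$ and $\rho_\mu=H_0^\mu\circ\rho_{\mu-1}$. By Lemma \ref{contract}(c), these maps preserve $\cU_{\eps'}(B)$ and all plaquettes of $\rho_DU$ equal $1$. The homotopy $H_s^\mu\circ\rho_{\mu-1}$ runs from $\rho_\mu$ to $\rho_{\mu-1}$. It stays in $\cU_\eps(B)$ because $\eps'+3\eps'^2\le\eps$.

Write the pull-back of $f$ along this homotopy as $f^\mu_s+ds\wedge k^\mu_s$, and define
\[
K_1f=\sum_\mu\int_0^\infty k_s^\mu\,ds .
\]
The integrand vanishes for $s>R$. By equivariance, the $ds$-component of the pull-back of $\delta f$ is $\partial_sf_s^\mu-\delta k_s^\mu$. Integrating over $s$ and summing over $\mu$, we obtain
\begin{equation}\label{K1}
\delta K_1f+K_1\delta f=f-\rho_D^*f .
\end{equation}

\emph{Step 2: flat fields.}
A flat field on $B$ is uniquely of the form $U(x,\nu)=T(x)^{-1}T(x+\hat\nu)$ with $T(0)=1$. Under a gauge transformation $T(x)$ becomes $g(0)T(x)g(x)^{-1}$. For $x\neq0$ put
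\[
\tau(x)=\delta T(x)\,T(x)^{-1},\qquad
\sigma(x)=\tau(x)^2+\phi(0)-T(x)\phi(x)T(x)^{-1}.
\]
We may use $\tau$, $\sigma$ and $\phi(0)$ as free generators over the functions of $T$. Gauge transformations with $g(0)=1$ fix these generators and act transitively on the fields $T$. Hence the invariant expressions on flat fields are exactly the $G$-invariant polynomials in $\tau,\sigma,\phi(0)$ with constant coefficients. The polynomial representing $f$ is found by substituting
\begin{equation}\label{subst}
U=1,\qquad\psi(x,\nu)=\tau(x+\hat\nu)-\tau(x),\qquad\phi(x)=\phi(0)-\sigma(x)+\tau(x)^2,
\end{equation}
where $\tau(0)=\sigma(0)=0$.

As in \eqref{delta} we have $\delta\tau=\sigma$, and then $\delta\sigma=[\phi(0),\tau]$. Let $\kappa$ be the odd derivation with $\kappa\sigma=\tau$ and $\kappa\tau=\kappa\phi(0)=0$. Checking on generators shows that $\delta\kappa+\kappa\delta$ multiplies a polynomial of degree $m$ in $(\tau,\sigma)$ by $m$. Both $\delta$ and $\kappa$ preserve this degree. Define $K_2=\kappa/m$ in degree $m>0$, and $K_2=0$ in degree $0$. By \eqref{subst}, the part of $f$ of degree $0$ is $\iota\ev f$. Thus $\delta K_2+K_2\delta=1-\iota\ev$ on flat fields. Together with \eqref{K1}, this proves \eqref{K} for
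\[
Kf=K_1f+\rho_D^*K_2(f|_{\rm flat}).
\]
By Lemma \ref{contract}(a), the result does not depend on the box used.

\emph{Step 3: bounds.}
Each link of $\rho_\mu U$, and each $T(x)$ belonging to $\rho_DU$, is a word in the link variables and their inverses, of length polynomial in $R$. Each link of $H_s^\mu\rho_{\mu-1}U$ is a product of such words and at most one factor $\exp(u\log g)$, where $0\le u\le 1$ and $g$ is such a word with $\|1-g\|<1$. All factors are unitary, and $\exp(u\log g)$ has bounded derivatives of every order on this set. By the product and chain rules, every derivative of fixed order of these maps is bounded by a polynomial in $R$, uniformly in $U$ and $s$.

The number of monomials of fixed weight on $B_R$ is polynomial in $R$. The $s$-integral has length $R$. The substitution \eqref{subst} and the map $K_2$ produce a bounded number of terms from each monomial. Hence $K$ is tame.

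Finally, all these maps fix $U\equiv1$ for every $s$. So the pull-backs of $\log U$, $\psi$ and $\phi$, including their $ds$-components, have order at least one, and so do $\tau$ and $\sigma$. The substitution \eqref{subst} does not lower polynomial degree, and $K_2$ preserves it. Therefore $K$ does not lower the order.
\end{proof}

We extend $K$ to forms by $K(dx_I\otimes f)=(-1)^{|I|}dx_I\otimes Kf$, so that \eqref{K} remains true. Starting from the bound $\eps$, any $D+1$ successive applications of $K$ are valid on $\cU_{\eps^\flat}$.

\section{Chern-Simons type characteristic classes and descent equations on the lattice}\label{s4}

For $P\in I^r(G)$ define
\begin{equation}\label{Omega}
\Omega_P=\sum_{p\ge0}\Omega_P^{p,2r-p},\qquad\Omega_P^{p,2r-p}=(-Kd)^pP(\phi(0)).
\end{equation}
The sum stops at $p=\min(2r,D)$. Starting from the bound $2\eps_*$, we see that $\Omega_P$ is defined on $\cU_{\eps_*}$. By induction on $p$, its $dx_I$-component depends only on the unit cell spanned at $0$ by the directions in $I$, and has order at least $r$. For $\Pi=c\otimes P\in\cI^n$ put $\Omega_\Pi=c\wedge\Omega_P$, with the wedge product taken in $\Lambda$, and extend linearly.

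Call a tuple $(U_0,\dots,U_k)$ \emph{$\eps$-admissible} if each $U_i$ is $\eps$-admissible and $\|U_i-U_j\|<\eps$ on every link. This condition is invariant under simultaneous gauge transformations. Local invariant forms depending on such tuples are defined as in Section \ref{s2}, with weight $0$.

Let $\pr$ be the nearest-point retraction onto $G$ for the Hilbert-Schmidt norm. It is smooth near $G$ and commutes with left and right multiplication by $G$. For $t\in\Delta_k$ and $t_0=1-t_1-\dots-t_k$, put
\[
U_t=\pr(t_0U_0+\dots+t_kU_k)
\]
link by link. Then $\|U_t-U_0\|\le2\sqrt N\eps$. So there is $\eps_1\in(0,\eps_*]$, depending only on $G\subset U(N)$ and $D$, such that $U_t$ is defined, has bounded derivatives and is $\eps_*$-admissible for all $\eps_1$-admissible tuples.

For $\Pi\in\cI^n$ and $0\le k\le n$, the \emph{Chern-Simons type characteristic classes} are the $(n-k)$-forms
\begin{equation}\label{Q}
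Q_\Pi^{(k)}(U_0,\dots,U_k)=(-1)^{nk+k(k+1)/2}\sum_Idx_I\otimes\int_{\Delta_k}
\big(\Omega_\Pi^{n-k,k}\big)_I\Big|_{U=U_t,\ \psi=(d_tU_t)U_t^{-1},\ \phi=0}.
\end{equation}
The case $\Pi=P$, $n=2r$ corresponds to \eqref{cont}. The lattice Chern form is $Q_P^{(0)}=\Omega_P^{2r,0}$.

The main theorems rest on two lemmas, which together compute the cohomology of $\bd$.

\begin{lemma}\label{closed}
On $\cU_{\eps_*}$ we have $\bd\Omega_\Pi=0$ and $\ev\Omega_\Pi=\Pi$.
\end{lemma}

\begin{proof}
It suffices to take $\Pi=P$. Write $\omega_p=(-Kd)^pP(\phi(0))$ and $\omega_{-1}=0$. We show that $\delta\omega_p=-d\omega_{p-1}$ for all $p\geq 0$. For $p=0$ this is \eqref{ev}. If it holds for $p$, then $\delta d\omega_p=-d\delta\omega_p=0$. Also $\ev d\omega_p=0$. So \eqref{K} gives $d\omega_p=\delta Kd\omega_p=-\delta\omega_{p+1}$. Hence $\bd\Omega_P=0$.

For $p>0$, the form $\omega_p$ has weight less than $2r$ and order at least $r$. Its Taylor expansion therefore has no term in $\phi$ alone, and $\ev\omega_p=0$.
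\end{proof}

\begin{lemma}\label{exact}
Let $\eps\le\eps_*$, and let $\Omega$ be a local form of total degree $n$ on $\cU_\eps$ with $\bd\Omega=0$. Put $\Pi=\ev\Omega$. Then $\Omega=\Omega_\Pi+\bd\Xi$ on $\cU_{\eps^\flat}$ for some local $\Xi$ of total degree $n-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{closed} we may subtract $\Omega_\Pi$ and assume $\ev\Omega=0$. Let $\omega$ be the component of $\Omega$ of lowest form degree $p$. Then $\delta\omega=0$ and $\ev\omega=0$, so $\omega=\delta K\omega$ by \eqref{K}. The form $\Omega-\bd K\omega$ is again annihilated by $\bd$ and $\ev$, and all its components have form degree greater than $p$. After at most $D+1$ steps nothing remains.
\end{proof}

A \emph{descent tower of degree $n$} is a sequence of local gauge-invariant $(n-k)$-forms $Z^{(k)}(U_0,\dots,U_k)$, $0\le k\le n$, such that
\begin{equation}\label{tower}
dZ^{(0)}=0,\qquad dZ^{(k)}=\Delta Z^{(k-1)}\quad(1\le k\le n).
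\end{equation}
We also require the forms to be \emph{normalized}, meaning that they vanish when two consecutive arguments coincide. The forms \eqref{cont} and \eqref{WY} have this property, and $\Delta$ preserves it.

\begin{theorem}[Descent equations]\label{descent}
For every compact $G$, every $D$ and every $\Pi\in\cI^n$, the forms \eqref{Q} are a strictly local descent tower on $\eps_1$-admissible tuples. That is, $dQ_\Pi^{(0)}=0$ and
\[
dQ_\Pi^{(k)}(U_0,\dots,U_k)=\sum_{i=0}^k(-1)^iQ_\Pi^{(k-1)}(U_0,\dots,\widehat{U_i},\dots,U_k).
\]
\end{theorem}

\begin{proof}
Locality and invariance are inherited from $\Omega_\Pi$ and $U_t$. If $U_i=U_{i+1}$, the map $t\mapsto U_t$ factors through a simplex of lower dimension, so the integral vanishes. Lemma \ref{closed} gives $d\Omega_\Pi^{n,0}=0$ and
\[
d\Omega_\Pi^{n-k,k}=(-1)^{n-k}\sum_Idx_I\otimes\delta\big(\Omega_\Pi^{n-k+1,k-1}\big)_I .
\]
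After the substitution in \eqref{Q}, $\delta$ becomes $d_t$. On the $i$-th face of $\Delta_k$, the field $U_t$ is the interpolation of the tuple without $U_i$. Stokes' theorem therefore gives the alternating sum. The factor $(-1)^{n-k}$ is the ratio of the signs in \eqref{Q} for $k$ and $k-1$.
\end{proof}

We now show that there are no other classes.

\begin{theorem}[Classification]\label{class}
Let $\eps\le\eps_*$ and $\omega\in E_\eps^{p,q}$. Assume one of the following:
\begin{enumerate}
\item[(i)] $p<D$, $q=0$ and $d\omega=0$;
\item[(ii)] $p=D$, $q\ge0$ and $\sum_x\delta\omega(x)=0$.
\end{enumerate}
Then there are $\Pi\in\cI^{p+q}$ and gauge-invariant local forms $\alpha\in E_{\eps^\flat}^{p-1,q}$, $\beta\in E_{\eps^\flat}^{p,q-1}$ such that
\begin{equation}\label{decomp}
\omega=\Omega_\Pi^{p,q}+d\alpha+\delta\beta\qquad\text{on }\cU_{\eps^\flat}.
\end{equation}
For $q=0$ this reads $\omega=Q_\Pi^{(0)}+d\alpha$. The element $\Pi$, called the class of $\omega$, is unique, even among decompositions valid only for a smaller plaquette bound. Every $\Pi\in\cI^{p+q}$ occurs.
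\end{theorem}

\begin{proof}
Put $\omega_p=\omega$ and $\omega_{j-1}=-h\delta\omega_j$ for $j=p,\dots,1$. In both cases $\delta\omega_p$ satisfies the hypothesis of Proposition \ref{hor}. Whenever $\delta\omega_j$ does, we get $d\omega_{j-1}=-\delta\omega_j$. Then $d\delta\omega_{j-1}=\delta^2\omega_j=0$, so $\delta\omega_{j-1}$ satisfies the hypothesis too. At the last step $\delta\omega_0$ is a $d$-closed $0$-form of positive weight, and so it vanishes. Thus $\Omega=\sum_j\omega_j$ satisfies $\bd\Omega=0$. The $(p,q)$-component of the identity in Lemma \ref{exact} is \eqref{decomp}, with $\Pi=\ev\Omega$.

For uniqueness, suppose that $\Omega_\Pi^{p,q}=d\alpha+\delta\beta$ for some plaquette bound. The $\bd$-closed form $\Omega'=\Omega_\Pi-\bd(\alpha+\beta)$ has no component of form degree $p$. It has none of higher form degree either, since $q=0$ or $p=D$. Its component $\omega'$ of highest form degree is therefore $d$-closed, of degree less than $D$ and of positive weight. By Proposition \ref{hor}, subtracting $\bd h\omega'$ removes this component. Repeating the step shows that $\Omega_\Pi$ is $\bd$-exact. Hence $\Pi=\ev\Omega_\Pi=0$ by \eqref{ev}.

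Finally, $\Omega_\Pi^{p,q}$ itself satisfies (i) or (ii), by Lemma \ref{closed}.
\end{proof}

\begin{theorem}[Completeness]\label{towers}
Let $\eps\le\eps_1$, and let $Z$ be a descent tower of degree $n\le D$ on $\eps$-admissible tuples. There are a unique $\Pi\in\cI^n$ and normalized local invariant $(n-k-1)$-forms $Y^{(k)}(U_0,\dots,U_k)$, with $Y^{(-1)}=Y^{(n)}=0$, such that
\begin{equation}\label{triv}
Z^{(k)}=Q_\Pi^{(k)}+dY^{(k)}+\Delta Y^{(k-1)},\qquad0\le k\le n,
\end{equation}
on $5^{-n}\eps^\flat$-admissible tuples. Conversely, every sequence of this form is a descent tower.
\end{theorem}

\begin{proof}
The converse follows from Theorem \ref{descent}, together with $d\Delta=\Delta d$ and $\Delta^2=0$.

We first extend Proposition \ref{hor} to normalized forms with $k\ge1$. Put $X=\log(U_0U_1^{-1})$ link by link. Let $\partial_y$ be the derivative in the first argument along the variation $U\mapsto e^{uX}U$ of the links $(y,1),\dots,(y,D)$. Define
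\[
(w_yf)(U_0,\dots,U_k)=\int_0^1ds\,(\partial_yf)(e^{sX}U_1,U_1,\dots,U_k).
\]
If the original tuple is $\eps'$-admissible, the tuple in the integrand is $5\eps'$-admissible, because $\|e^{sX}U_1-U_1\|<\eps'$. The maps $w_y$ are tame, uniformly in $y$, and $w_yf=0$ unless $y$ lies in the box on which $f$ lives. They preserve invariance and normalization, and $w_y=S^yw_0S^{-y}$. For normalized $f$,
\[
\sum_yw_yf=f(U_0,U_1,\dots,U_k)-f(U_1,U_1,\dots,U_k)=f .
\]
So \eqref{w} holds, and the proof of Proposition \ref{hor} applies. A $d$-closed normalized form of degree less than $D$ is thus $d$ of a normalized form, once the bound is divided by $5$.

Next, $Z^{(0)}$ satisfies the hypothesis of Theorem \ref{class}. For $n<D$ this is part of \eqref{tower}. For $n=D$, differentiate $Z^{(0)}(U_1)-Z^{(0)}(U_0)=dZ^{(1)}(U_0,U_1)$ with respect to $U_1$ at $U_1=U_0$. This shows that $\delta Z^{(0)}$ is $d$-exact, so its sum over the lattice vanishes. Theorem \ref{class} now gives \eqref{triv} for $k=0$, with a unique $\Pi$.

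Suppose that \eqref{triv} holds for $k-1$, and put $f=Z^{(k)}-Q_\Pi^{(k)}-\Delta Y^{(k-1)}$. This form is normalized, has degree $n-k<D$, and satisfies
\[
df=\Delta\big(Z^{(k-1)}-Q_\Pi^{(k-1)}-dY^{(k-1)}\big)=\Delta^2Y^{(k-2)}=0 .
\]
Hence $f=dY^{(k)}$, which completes the induction.
\end{proof}

We turn to the continuum limit. Given a smooth connection $A$ on $\mathbb R^D$, a point $z$ and a spacing $a$, let $U^a(x,\mu)=1+aA_\mu(z+ax)+O(a^2)$ be the holonomy of $A$ along the segment from $z+ax$ to $z+ax+a\hat\mu$.

\begin{proposition}\label{limit}
For $P\in I^r(G)$ and smooth connections $A_0,\dots,A_k$,
\[
a^{k-2r}Q_P^{(k)}(U_0^a,\dots,U_k^a)=
\begin{cases}Q_r^{(k)}(A_0,\dots,A_k)(z)+O(a),&k\le r,\\ O(a),&k>r.\end{cases}
\]
\end{proposition}

\begin{proof}
Suppose that on the unit cube the links are $1+O(a)$, the $(\mu,\nu)$-plaquettes are $1+a^2F_{\mu\nu}+O(a^3)$, and
\[
\psi(x,\mu)=a\psi_\mu+O(a^2),\qquad\phi(x)=\phi+O(a).
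\]
A gauge transformation of the form $1+O(a)$ leads to the complete axial gauge on the cube. In that gauge $\log U$ is $a^2$ times a linear function of $F$, up to $O(a^3)$.

Consider a Taylor term of $\Omega_P^{p,2r-p}$ with $i$ factors $\log U$, $j$ factors $\psi$ and $m$ factors $\phi$. It has $j+2m=2r-p$ and $i+j+m\ge r$. Its size is $a^{2i+j}$, and $2i+j=p+2(i+j+m-r)\ge p$. Therefore
\begin{equation}\label{W}
\Omega_P^{p,2r-p}=a^pW^p(F,\psi,\phi)+O(a^{p+1}),
\end{equation}
where $W^p$ is a fixed $\Lambda^p$-valued polynomial, all of whose terms have $2i+j=p$.

Apply \eqref{W} to $U^a$. The map $A\mapsto U^a$ is gauge equivariant, so $\delta$ becomes the continuum differential
\[
\delta A_\mu=\psi_\mu,\qquad\delta\psi_\mu=-\nabla_\mu\phi,\qquad\delta\phi=0,
\]
where $\nabla$ is the covariant derivative. The shift $S_\mu$ becomes $z\mapsto z+a\hat\mu$. The pull-backs are smooth in $a$, in $z$ and in any parameters on which $A$ depends, so \eqref{W} may be differentiated. The leading term of $\bd\Omega_P=0$ is then the continuum identity $dW^p+\delta W^{p+1}=0$, with $W^0=P(\phi)$.

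Put $\mathbb F=F+\sum_\mu\psi_\mu dx_\mu+\phi$, as in \cite{BS}. The Bianchi identity $(d+\delta)\mathbb F+[A,\mathbb F]=0$ shows that the components of $P(\mathbb F)$ satisfy the same equations, with the same first term. Suppose that $\sum_pW^p\neq P(\mathbb F)$, and let $v$ be the component of the difference of lowest form degree $p\ge1$. Then $\delta v=0$. At a point, the quantities $\delta F_{\mu\nu}=\nabla_\mu\psi_\nu-\nabla_\nu\psi_\mu$ $(\mu<\nu)$ and $\delta\psi_\mu=-\nabla_\mu\phi$ are independent of each other and of $F,\psi,\phi$. So $v$ depends on neither $F$ nor $\psi$. This contradicts $2i+j=p\ge1$. Hence $\sum_pW^p=P(\mathbb F)$.

Finally, the field $U_t$ built from the $U_i^a$ is a smooth function of $(a,z+ax,t)$ of the form $1+aA_{t,\mu}(z+ax)+O(a^2)$. It therefore satisfies the assumptions of \eqref{W}, with $F=F_t$, $\psi_\mu=\sum_idt_i\,\eta^{i,0}_\mu$ and $\phi=0$. The part of $P(F_t+\sum_idt_i\,\eta^{i,0})$ of degree $k$ in $dt$ vanishes for $k>r$. For $k\le r$ it equals
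\[
(-1)^{k(k+1)/2}\frac{r!}{(r-k)!}P(\eta^{1,0},\dots,\eta^{k,0},F_t^{r-k})\,dt_1\cdots dt_k .
\]
Inserting this in \eqref{Q} gives \eqref{cont}.
\end{proof}

The class of a form can be read off from Abelian fields. For $X\in\g$ and a constant $2$-form $b=\frac12\sum b_{\mu\nu}dx_\mu\wedge dx_\nu$, let
\[
U_{X,b}(x,\mu)=\exp\Big(\tfrac12\sum_\nu x_\nu b_{\nu\mu}X\Big)
\]
be the field of constant curvature $bX$.

\begin{corollary}\label{abelian}
Let $\omega$ be as in Theorem \ref{class}, with class $\Pi=\sum_r\Pi_r$, where $\Pi_r$ has polynomial degree $r$.
\begin{enumerate}
\item[(a)] $\Pi=0$ if and only if the restriction of $\omega$ to a maximal torus of $G$ has class $0$.
\item[(b)] If $q=0$, then $\omega(U_{X,b})=\sum_r\Pi_r(X)\wedge b^r$ for each $X$ and all small $b$. These values determine $\Pi$.
\item[(c)] Two topological densities on $\cU_\eps$ with the same classical continuum limit $\lim_{a\to0}a^{-D}\omega(U^a)$ differ on $\cU_{\eps^\flat}$ by the divergence of a gauge-invariant local current.
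\end{enumerate}
\end{corollary}

\begin{proof}
(a) Restriction to a subgroup commutes with $d$, $\delta$ and $\ev$. By the proof of Theorem \ref{class}, the class of the restriction is therefore the restriction of $\Pi$. Every element of $\g$ is conjugate into the Lie algebra of a maximal torus.

(b) Translates of $U_{X,b}$ are gauge equivalent to it, so $d\alpha$ vanishes on it for every invariant $\alpha$. It remains to evaluate $Q_P^{(0)}$. Restrict all variables to a torus containing $\exp(\mathbb RX)$. Near $U\equiv1$, every substitution in the definition of $K$ is then linear in $\log U$, $\psi$ and $\phi$. So $Q_P^{(0)}(U_{X,b})$ is homogeneous of degree $r$ in $b$ for small $b$. The field $U_{X,a^2b}$ is the holonomy field of a connection of curvature $bX$. Proposition \ref{limit} thus gives $Q_P^{(0)}(U_{X,b})=P(X)b^r$.

The terms with different $r$ are separated by their degree in $b$. The forms $b^r$ span $\Lambda^{2r}$. Since $p\le D$, an element of $\Lambda^{p-2r}$ whose product with all of $\Lambda^{2r}$ vanishes is zero. So the values determine $\Pi$.

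(c) By (b), the difference evaluated on $U_{X,a^2b}$ is a polynomial in $a$ of degree at most $D$. It is $o(a^D)$, so it vanishes, and its class is $0$.
\end{proof}

Part (c) is a nonperturbative form of the uniqueness theorem that Igarashi, Okuyama and Suzuki proved to all orders of perturbation theory \cite[Theorem 4.1]{IOS}.

In the case $D=4$, $G=SU(N)$, we have $I^1(G)=0$, and $I^2(G)$ is spanned by $\tr X^2$. Every topological density is therefore, on $\cU_{\eps^\flat}$, of the form
\[
\omega=c_0\,dx_1\wedge\dots\wedge dx_4+c_1\,Q^{(0)}_{\tr X^2}+d\alpha ,
\]
with unique constants $c_0,c_1$ and a gauge-invariant local $\alpha$. This is the non-Abelian counterpart of \cite[eq.~(1.4)]{L99}.

In the case of a torus $G$, let $F_i$ be the logarithm of the plaquettes of $U_i$, and let $\eta^{i,j}=\log(U_iU_j^{-1})$. For small $\eps$ these satisfy $dF_i=0$, $d\eta^{i,j}=F_i-F_j$ and $\eta^{i,j}+\eta^{j,l}=\eta^{i,l}$. So \eqref{WY} is a descent tower by \cite[Theorem 4.1]{WY}. Its first member takes the value $P(X)b^r$ on $U_{X,b}$. For $2r\le D$, Corollary \ref{abelian} and Theorem \ref{towers} show that \eqref{WY} equals $Q_P^{(k)}$ up to the trivial terms in \eqref{triv}.

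The towers \eqref{cont} and \eqref{WY} end at $k=r$, whereas \eqref{Q} can continue to $k=2r-1$. The extra members vanish in the continuum limit. The next proposition shows that at finite spacing they cannot in general be avoided.

\begin{proposition}\label{long}
Let $P\in I^r(G)$ with $2\le2r\le D$. Suppose that the bi-invariant form $\gamma_P=P(\psi,\psi^2,\dots,\psi^2)$ on $G$, where $\psi=dg\,g^{-1}$, is nonzero. Then every descent tower $Z$ of class $\Pi=P$ has $Z^{(2r-1)}\ne0$.
\end{proposition}

\begin{proof}
On a box consisting of one link every field is flat, $K=K_2$ and $\tau=\psi$. We have $K_2f=\int_0^1u^{-1}(\kappa f)(u\tau,u\sigma,\phi(0))\,du$. With $U=U(0,\mu)$ and $\psi=\psi(0,\mu)$, formulas \eqref{Omega} and \eqref{subst} give
\begin{gather*}
\Omega_P^{1,2r-1}=-r\sum_\mu dx_\mu\otimes\int_0^1du\,P(\psi,\Phi_u,\dots,\Phi_u),\\
\Phi_u=(1-u)\phi(0)+uU\phi(\hat\mu)U^{-1}-u(1-u)\psi^2 .
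\end{gather*}
At $\phi=0$ the $dx_1$-component is $c\gamma_P$ with $c\neq0$. This is the transgression form familiar from \cite{BSS}.

For $g\in G$, let $U_g$ have all links in direction $1$ equal to $g$ and all other links equal to $1$. These fields are flat and translation invariant, so $d$-exact forms vanish on tuples of them. Put $k=2r-1$ and suppose that $Z^{(k)}=0$. By \eqref{triv}, the function
\[
\chi(g_0,\dots,g_k)=\int_{\Delta_k}g_t^*\gamma_P,\qquad g_t=\pr\Big(\sum_i t_ig_i\Big),
\]
is then $\Delta$ of a smooth function near the diagonal.

Let $\lambda$ be the standard map from such functions to differential forms on $G$: differentiate once in each of $g_1,\dots,g_k$, restrict to the diagonal and take the alternating sum over permutations. On products it is $\lambda(f_0\otimes\dots\otimes f_k)=f_0\,df_1\wedge\dots\wedge df_k$. This shows $\lambda\Delta=d\lambda$ on products, and hence in general, since both sides depend only on finite jets. Because $\partial g_t/\partial t_i=d\pr(g_i-g_0)$ and $\Delta_k$ has volume $1/k!$, we have $\lambda\chi=\gamma_P$. So $\gamma_P$ is exact. But a bi-invariant form on a compact Lie group is harmonic, so it is exact only if it is zero.
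\end{proof}

For $G=SU(N)$, $N\ge2$, and $P(X)=\tr X^2$, we have $\gamma_P=\tr\psi^3\neq0$. Every lattice descent tower for the second Chern form therefore has a nonzero member depending on four gauge fields.

\begin{remark}
The cases $q=1,2$ of Theorem \ref{class} concern chiral fermions. Let $\mathcal P$ be the chiral projector of a Ginsparg-Wilson operator, and let $\phi$ act in the fermion representation. L\"uscher's two local conditions on the measure term $\mathfrak L$ \cite[eqs.~(5.10) and (8.1)]{L00a} combine into
\[
\delta\mathfrak L=i\Tr\big[\mathcal P\,\delta\mathcal P\,\delta\mathcal P+\phi(\mathcal P-\tfrac12)\big],
\]
and the right-hand side is $\delta$-closed. Whenever its density is local in the sense of \eqref{local}, Theorem \ref{class} applies with $(p,q)=(D,2)$, whatever the operator and the even dimension $D$. A local solution on the infinite lattice then exists for small $\eps$ exactly when a single element of $\cI^{D+2}$ vanishes. By Corollary \ref{abelian}(a), this happens exactly when a solution exists for a maximal torus. By the case $q=1$, two solutions differ by the variation of a local invariant action and a term labelled by $\cI^{D+1}$. We do not treat global integrability on a finite torus, which Craig and Yuan establish for anomaly-free four-dimensional overlap fermions \cite{Craig,Yuan}.
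\end{remark}

\section{Conclusion and outlook}

Chern-Simons type characteristic classes exist on the lattice for every compact gauge group. They satisfy the descent equations exactly, have the expected continuum limit, and in degrees up to $D$ reproduce the Abelian classes of \cite{WY} up to trivial terms. In those degrees they exhaust the local gauge-invariant solutions. The same argument classifies topological densities and local anomalies. Its main geometric input is the contraction in Lemma \ref{contract}.

Three questions remain. First, Theorem \ref{class} lowers the plaquette bound from $\eps$ to $\eps-3(D+1)\eps^2$. The loss does not depend on the form or on its range, but we do not know whether it can be removed. Second, our forms have real coefficients, so they do not detect torsion classes or global anomalies; these would need an integral refinement. Third, a contraction of the same kind for lattice $2$-gauge fields would be the natural first step towards a lattice version of the higher descent equations of \cite{WSY}.

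\begin{thebibliography}{99}
\bibitem{CS} S. S. Chern, J. Simons, Ann. Math. 99 (1974) 48.
\bibitem{GWW} H. Y. Guo, K. Wu, S. K. Wang, Commun. Theor. Phys. 4 (1985) 113.
\bibitem{GHWW} H. Y. Guo, B. Y. Hou, S. K. Wang, K. Wu, Commun. Theor. Phys. 4 (1985) 145.
\bibitem{WSY} M. Wu, D. Song, J. Yang, Higher descent equations based on 2-term $L_\infty$ algebras, arXiv:2603.27588.
\bibitem{BDK} F. Brandt, N. Dragon, M. Kreuzer, Nucl. Phys. B 332 (1990) 224.
\bibitem{DHTV} M. Dubois-Violette, M. Henneaux, M. Talon, C. M. Viallet, Phys. Lett. B 267 (1991) 81.
\bibitem{WY} M. Wu, J. Yang, Chern-Simons type characteristic classes of Abelian lattice gauge theory, arXiv preprint, January 2025.
\bibitem{L99} M. L\"uscher, Nucl. Phys. B 538 (1999) 515, arXiv:hep-lat/9808021.
\bibitem{FSW} T. Fujiwara, H. Suzuki, K. Wu, Nucl. Phys. B 569 (2000) 643, arXiv:hep-lat/9906015.
\bibitem{L82} M. L\"uscher, Commun. Math. Phys. 85 (1982) 39.
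\bibitem{PS} A. V. Phillips, D. A. Stone, Commun. Math. Phys. 103 (1986) 599; 131 (1990) 255.
\bibitem{GKSW} M. G\"ockeler, A. S. Kronfeld, G. Schierholz, U.-J. Wiese, Nucl. Phys. B 404 (1993) 839.
\bibitem{Witten} E. Witten, A note on lattice definition of gauge theories with chiral fermions, arXiv:2611.05051.
\bibitem{Suzuki} H. Suzuki, Anomaly cancellation condition in lattice gauge theory, arXiv:hep-lat/0002009.
\bibitem{L00b} M. L\"uscher, JHEP 06 (2000) 028, arXiv:hep-lat/0006014.
\bibitem{IOS} H. Igarashi, K. Okuyama, H. Suzuki, More about the axial anomaly on the lattice, arXiv:hep-lat/0206003.
\bibitem{Craig} N. Craig, A gauge-invariant measure for lattice chiral fermions, arXiv:2610.09093.
\bibitem{Yuan} X.-B. Yuan, Anomaly cancellation and the existence of gauge-invariant Weyl measures on the lattice, arXiv:2612.01398.
\bibitem{Anderson} I. M. Anderson, Introduction to the variational bicomplex, Contemp. Math. 132 (1992) 51.
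\bibitem{FP} R. Ferreiro P\'erez, Local anomalies, local equivariant cohomology and the variational bicomplex, arXiv:math-ph/0607005.
\bibitem{GS} V. Guillemin, S. Sternberg, Supersymmetry and Equivariant de Rham Theory, Springer, 1999.
\bibitem{DMS} A. Dimakis, F. M\"uller-Hoissen, T. Striker, J. Phys. A 26 (1993) 1927.
\bibitem{BS} L. Baulieu, I. M. Singer, Nucl. Phys. B Proc. Suppl. 5B (1988) 12.
\bibitem{BSS} R. Bott, H. Shulman, J. Stasheff, Adv. Math. 20 (1976) 43.
\bibitem{L00a} M. L\"uscher, Nucl. Phys. B 568 (2000) 162, arXiv:hep-lat/9904009.
\end{thebibliography}

\end{document}
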